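\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\eop}{\begin{flushright}\fbox{}\end{flushright}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{Translation invariant automata and finite symmetries of spin chains.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

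Let $\A_d=\bigotimes_{n\in\Z}M_d(\Co)$ be a spin chain, i.e., the algebraic
tensor product of matrix algebras, and let $\tau$ be the translation by one
site to the right. An {\em automaton} is a $*$-automorphism of $\A_d$ which
commutes with $\tau$. It automatically has finite range. These are the
quantum cellular automata of~\cite{SW}, or the matrix product unitaries
of~\cite{CPSV}. We identify $\A_d\otimes\A_N$ with $\A_{dN}$, and call the
second factor an ancilla.

If $a$ divides $d$, then the partial shift $s_a$ moves a factor $M_a(\Co)$
of every site one step to the left. If a unitary $v\in\A_d$ commutes with
all its translates, then $\prod_n\Ad(\tau^nv)$ is an automaton, which we
call a {\em layer}. A finite product of layers is a {\em circuit}. Thus in
this paper every step of a circuit commutes with $\tau$.

Gross, Nesme, Vogts and Werner~\cite{GNVW} defined a homomorphism $\ind$
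from automata to $\Q_{>0}$. It is not changed by ancillas, equals $1$ on
circuits, and is constant on continuous paths of bounded range. We normalize
it by $\ind s_a=a$. It is a complete invariant {\em after sufficiently many
sites are merged into one}, see~\cite{GNVW}, \cite{CPSV}, and~\cite{Ka} for
classical automata.

An action of a finite group $G$ by automata has the anomaly of Else and
Nayak in $H^3(G,\T)$, where $\T=U(1)$, see~\cite{EN}, \cite{KS}. By
\cite{SS} and~\cite{BDDC} it is a complete invariant if one admits ancillas
and does not require the equivalence to commute with $\tau$.

These results leave open the classification with the unit cell kept fixed.
Merging of sites does lose information. It kills the class of the projective
representation on one site, which is responsible for the
Lieb--Schultz--Mattis theorem~\cite{OTT}. For classical Markov shifts it
replaces conjugacy by the strictly weaker shift equivalence~\cite{KR}. We
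solve both classification problems without merging sites.

\medskip
{\em An automaton $\alpha$ has index $1$ if and only if
$\alpha\otimes\id_N$ is a circuit for some $N$. Two automata of $\A_d$ have
the same index if and only if, after adding an ancilla, they are joined by a
continuous path of automata of bounded range.}

\medskip
{\em Up to ancillas carrying unitary representations of $G$ and conjugation
by circuits, the actions of a finite group $G$ by automata are classified by
$$
H^2(G,\T)\oplus H^3(G,\T) \mbox{.}
$$}

These are theorem~\ref{t1} with its corollary, and theorem~\ref{t2}. The
second one gives a converse to the Lieb--Schultz--Mattis theorem: the two
classes are the only obstructions to a symmetric translation invariant
Hamiltonian with a unique gapped ground state, if ancillas are admitted.

We work with subalgebras which are commensurable with the algebra of a
half-line. An invariant subalgebra of this kind gives an extension of the
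group $G$, and the two classes are the obstructions to its splitting. The
same subalgebras reduce both problems to Markov shifts. This reduction is a
noncommutative form of the decomposition theorem of Williams~\cite{Wi}, and
we use the triangle identities of Wagoner~\cite{Wa1}. (Wagoner also proved a
classical analogue of the first statement for powers of the
shift~\cite{Wa2}.) Then we localize near the periodic points of the ancilla,
as in the marker method of Krieger~\cite{Kr}. At the periodic points we use
thin invariant simplices, an idea of Kim and Roush, and for
theorem~\ref{t2} we use one of their theorems, see~\cite{BKR}.

\section{Chains and cuts.}

\subsection{Algebra of paths.}

A matrix of spaces is a finite matrix $X=(X_{ij})$ of finite dimensional
Hilbert spaces. We multiply them by the rule
$(XY)_{ik}=\bigoplus_jX_{ij}\otimes Y_{jk}$. Let $X$ be a square matrix with
the set of indices (vertices) $I$. We always suppose that its matrix of
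dimensions is primitive, i.e., has a strictly positive power. For $m\le n$
we regard $(X^{n-m})_{ij}$ as the space of paths from the vertex $i$ at time
$m$ to the vertex $j$ at time $n$. The step from $n-1$ to $n$ is the site
$n$. We put
$$
\A_X[m,n]=\bigoplus_{i,j}\End\,(X^{n-m})_{ij} \mbox{.}
$$
For nested intervals these algebras are nested, by tensoring with the
identity.

\begin{defin}
The chain $\A_X$ is the union of the algebras $\A_X[m,n]$, together with
the translation $\tau$. Its standard cut is $\B_X=\bigcup_m\A_X[m,0]$. An
isomorphism of chains is a $*$-isomorphism which commutes with $\tau$.
\end{defin}

The tensor product of two chains is a chain, whose vertices are pairs of
vertices. We have
\begin{equation}\label{comm}
\A_X[m,n]=(\tau^m\B_X)'\cap\tau^n\B_X \mbox{,}
\end{equation}
where the prime denotes the commutant. Indeed, let $a\in\A_X[l,n]$,
$l\le m$, commute with $\tau^m\B_X$. On the paths which start from one fixed
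vertex at a time $l'\ll l$ it acts as an element of $\A_X[m,n]$. By
primitivity $\A_X[l,n]$ acts faithfully on these paths. In particular, the
centre of $\B_X$ is $\Co^I$.

Layers and circuits in $\A_X$ are defined as in the introduction.
Isomorphisms of chains conjugate circuits to circuits. For two isomorphisms
we write $\theta\equiv\theta'$ if $\theta^{-1}\theta'$ is a circuit. We
write $\theta\approx\theta'$ if
$\theta\otimes\id_N\equiv\theta'\otimes\id_N$ for some $N$, and hence for all
multiples of $N$. Both relations respect composition.

A bijection of vertices $\pi$ and unitaries
$u_{ij}:X_{ij}\to X'_{\pi i,\pi j}$ give an isomorphism
$[u]:\A_X\to\A_{X'}$, which we call {\em on-site}. If $X'=X$ and $\pi=\id$,
then $[u]$ is the layer defined by $u\in\A_X[0,1]$. Therefore, modulo
circuits, a chain is determined by its matrix of dimensions $A$, and we
denote it also by $\A_A$.

We regard a non-negative integer matrix as a graph, and a product of such
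matrices as a set of paths. Let $\Sigma_A$ be the set of two-sided infinite
paths in $A$, with the shift $(\sigma x)_m=x_{m+1}$. For the $1\times1$
matrix $(d)$ it is $[d]^{\Z}$, where $[d]=\{1,\ldots,d\}$. The algebra
$\A_A$ acts on the vector space with the basis $\Sigma_A$, and consists of
the operators which read and change only a finite interval of sites. A
conjugacy $\Sigma_A\to\Sigma_B$, i.e., a homeomorphism commuting with
$\sigma$, has finite range together with its inverse. Hence it induces an
isomorphism $\A_A\to\A_B$, which we denote by the same letter.

\subsection{Regrouping.}

Let $X=RS$ and $Y=SR$. In the sequence of factors
$\ldots R_nS_nR_{n+1}S_{n+1}\ldots$ we can take either $R_nS_n$ or
$S_nR_{n+1}$ as the site $n$. This gives an isomorphism
$$
\phi(R,S)\quad:\quad\A_{RS}\longrightarrow\A_{SR} \mbox{.}
$$
Modulo circuits it depends only on the dimensions, and it is induced by a
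conjugacy of paths. For numbers we have $\phi(a,b)\equiv s_a$. If we regroup
a sequence with three factors per site, or attach an ancilla to the factor
$S$, then we get
\begin{equation}\label{tri}
\phi(R',TR)\,\phi(R,R'T)\equiv\phi(RR',T) \mbox{,} \qquad
\phi(R,S)\otimes\id_N\equiv\phi(R,NS) \mbox{.}
\end{equation}
In particular, $s_as_b\equiv s_{ab}$ in $\A_d$ when $ab$ divides $d$. We
put $\B_{X,R}=\phi(R,S)^{-1}(\B_Y)$. This is the algebra of operators on the
paths which end with the factor $R_1$.

\begin{lemma}\label{inter}
Let $\CC$ be a $*$-algebra such that $\B_X\subset\CC\subset\tau\B_X$. Then
$\CC=\B_{X,R}$ for some unitary decomposition $X\simeq RS$, where $SR$ has a
primitive matrix of dimensions.
\end{lemma}
\proof
We choose orthonormal bases in $X_{ij}$. Let $e_{pq}$ be the matrix units,
where $p,q$ are basic paths with a common beginning which end at time $0$.
Let $\B_{ii'}$ be the span of those for which $p$ ends at $i$ and $q$ ends
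at $i'$, with the identifications $e_{pq}=\sum_se_{sp,sq}$ over the edges
$s$. Then
$$
\tau\B_X=\bigoplus_{i,i'}\B_{ii'}\otimes E_{ii'} \mbox{,} \qquad
E_{ii'}=\bigoplus_k\Hom(X_{i'k},X_{ik}) \mbox{.}
$$
Let $\sum e_{pq}\otimes x_{pq}\in\CC$, where all paths have the same length.
We multiply by $e_{pp}$ and $e_{qq}$, and get
$e_{pq}\otimes x_{pq}\in\CC$. For sufficiently long $p',q'$ primitivity
gives a path $s$ with $e_{p',sp}\,e_{pq}\,e_{sq,q'}=e_{p'q'}$. Hence
$\B_{ii'}\otimes x_{pq}\subset\CC$.

Therefore $\CC=\bigoplus\B_{ii'}\otimes D_{ii'}$, where
$D=\bigoplus D_{ii'}$ is a $*$-subalgebra of
$\bigoplus_k\End(\bigoplus_iX_{ik})$. It contains the projections which
correspond to the vertices $i$. We write
$D=\bigoplus_j\End(\bigoplus_iR_{ij})$, and decompose the $D$-module
$\bigoplus_iX_{ik}$ into simple ones, with multiplicity spaces $S_{jk}$.
This gives $X\simeq RS$ and $\CC=\B_{X,R}$. The matrices $R$, $S$ have no
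zero rows or columns, so $SR$ is primitive.
\eop

For $f\in\T^I$ let $\partial f$ be the family of scalars $f(i)^{-1}f(j)$ on
the spaces $X_{ij}$.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item An isomorphism $\beta:\A_X\to\A_{X'}$ with $\beta(\B_X)=\B_{X'}$ is
on-site.
\item We have $[u]=\id$ if and only if $\pi=\id$ and $u=\mu\cdot\partial f$.
The elements $\mu\in\T$ and $f\in\T^I/\T$ are unique.
\item If $X=RS$ and an automorphism preserves $\B_X$ and $\B_{X,R}$, then it
equals $[r\otimes s]$. Here $r$ and $s$ are families of unitaries on $R$ and
$S$ over some permutations of the two sets of vertices.
\end{enumerate}
\end{lemma}
\proof
We first allow the unitaries to depend on the time. Suppose that two
sequences $u^{(n)}$, $\tilde u^{(n)}$, $n\ge n_0$, where the $n$-th term
acts on the step from $n$ to $n+1$, induce the same maps on all
$\A_X[n_0,n]$. On the paths from a fixed vertex at time $n_0$ to the vertex
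$j$ at time $n$ the two tensor products differ by a scalar $g_n(j)$. For
large $n$ all these spaces are non-zero, and we get
\begin{equation}\label{gauge}
\tilde u^{(n)}_{jk}=g_n(j)^{-1}\,u^{(n)}_{jk}\,g_{n+1}(k) \mbox{.}
\end{equation}

We prove item 1. By~(\ref{comm}) the map $\beta$ identifies the vertices and
the algebras of all intervals. We fix a vertex $i_0$, and choose unitaries
$U_n(j):(X^n)_{i_0j}\to(X'^{\,n})_{i_0j}$ which implement $\beta$. For large
$n$, say $n\ge n_0$, compatibility with the inclusions of algebras gives
$U_{n+1}(k)=\bigoplus_jU_n(j)\otimes u^{(n)}_{jk}$. So the sequence
$u^{(n)}$ induces $\beta$ on all $\A_X[n_0,n]$. Since $\beta$ commutes with
$\tau$, the same holds for $\tilde u^{(n)}=u^{(n+1)}$. We take $g_n$
from~(\ref{gauge}), and choose $h_n\in\T^I$ with $h_{n+1}=h_ng_n^{-1}$. Then
$u_{jk}=h_n(j)^{-1}u^{(n)}_{jk}h_{n+1}(k)$ does not depend on large $n$.
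Hence $\beta=[u]$ far to the right, and by translation everywhere.

The same argument with half-integer times, where the steps are alternately
$R$ and $S$, gives a sequence of unitaries of period one, i.e., a pair
$r,s$. This proves item 3.

If $[u]=\id$, then $\pi=\id$, and~(\ref{gauge}) gives
$u_{jk}=g_n(j)^{-1}g_{n+1}(k)$ for all large $n$. The functions
$t_n=g_{n+1}/g_n$ satisfy $t_n(j)=t_{n+1}(k)$ whenever $X_{jk}\ne0$. By
primitivity they are equal to one constant $\mu$, and
$u=\mu\cdot\partial g_n$. The converse is clear. If
$\mu\cdot\partial f=1$, then $f(i)=\mu^nf(j)$ for all $i,j$ and all large
$n$. So $\mu=1$ and $f$ is constant.
\eop

\subsection{Cuts of a spin chain.}

Let $\B$ be the standard cut of $\A_d$.

\begin{defin}
A cut is a $*$-subalgebra $\CC\subset\A_d$ such that $\CC\subset\tau\CC$ and
$\tau^{-r}\B\subset\CC\subset\tau^r\B$ for some $r$. Its presentation is an
isomorphism $\A_d\to\A_X$ which maps $\CC$ onto $\B_X$.
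\end{defin}

Isomorphisms of spin chains map cuts to cuts. The algebra $\CC\vee\CC'$
generated by two cuts is a cut. The cuts $\CC_k=\CC\vee\tau^k\CC'$ satisfy
\begin{equation}\label{path}
\CC_k\subset\CC_{k+1}\subset\tau\CC_k \mbox{,} \qquad
\CC_k=\CC \ \mbox{ for } k\ll0 \mbox{,} \qquad
\CC_k=\tau^k\CC' \ \mbox{ for } k\gg0 \mbox{.}
\end{equation}

\begin{defin}
A loop $\gamma$ is a sequence of pairs of rational matrices $(R_t,S_t)$,
$1\le t\le n$, such that
$$
R_tS_t=A_{t-1} \mbox{,} \qquad S_tR_t=A_t \mbox{,} \qquad
A_0=A_n=(d) \mbox{,} \quad d>0 \mbox{.}
$$
We put $\lambda(\gamma)=R_1\cdots R_n\in\Q$. The loop is integral if all
$R_t,S_t$ are non-negative integer matrices and all $A_t$ are primitive.
In this case $\phi(\gamma)=\phi(R_n,S_n)\cdots\phi(R_1,S_1)$.
\end{defin}

\begin{prop}\label{struct}
\begin{enumerate}
\item Every cut of $\A_d$ has a presentation, unique up to an on-site
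isomorphism. Its matrix of dimensions has only one non-zero eigenvalue, which
is simple and equals $d$. In particular, isomorphic spin chains have the
same $d$.
\item For any automaton $\alpha$ there are $k\ge0$ and an integral loop
$\gamma$ such that $\alpha\equiv\tau^k\phi(\gamma)$.
\end{enumerate}
\end{prop}
\proof
We take $\CC=\B$ in~(\ref{path}) and apply lemma~\ref{inter} at each step.
We get a presentation of $\tau^k\CC'$ which is a composition of regroupings,
and hence a presentation of $\CC'$. The matrices $RS$ and $SR$ have the same
non-zero eigenvalues, with multiplicities. Uniqueness follows from
lemma~\ref{rigid}. For $\CC'=\alpha^{-1}\B$ the map $\tau^{-k}\alpha$ is
another presentation of $\tau^k\CC'$, and uniqueness gives item 2.
\eop

\section{Classification of automata.}

\subsection{Loops with small nilpotent part.}

The matrices of a loop act on the right on spaces of rows $V_t$. We have
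$V_t=L_t\oplus Z_t$, where $A_t$ acts by $d$ on the line $L_t$ and
nilpotently on $Z_t$. The maps $R_t$, $S_t$ respect these decompositions.
Let $\Pi_t$ be the projection onto $L_t$. If a map $T$ respects such
decompositions, then $T^{(a)}$ denotes the map which equals $T$ on the line
and $aT$ on the nilpotent part.

\begin{lemma}\label{small}
Let $\gamma$ be a loop such that all $R_t$ are non-negative integer matrices
and all $\Pi_t$ are strictly positive. Let $a>0$ be a sufficiently small
rational number. Then for all sufficiently divisible $M$ the loop
$\gamma_{a,M}=(R_t,MS_t^{(a)})$ is integral, and
$\phi(\gamma_{a,M})\equiv s_{\lambda(\gamma)}$.
\end{lemma}
\proof
We use induction on the least $\nu$ such that $A_t^{\nu}=0$ on $Z_t$ for all
$t$. If $\nu=0$, then all matrices are numbers, and we apply~(\ref{tri}).

Let $\nu>0$. We put $V'_t=V_tA_t$ and $W_t=V_tS_t$. We have maps
$$
V'_{t-1}\stackrel{i_t}{\longrightarrow}W_t
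\stackrel{\rho_t}{\longrightarrow}V'_t \mbox{,} \qquad
j_t:W_t\longrightarrow V_{t-1} \mbox{,} \qquad
k_t:V'_t\longrightarrow V_t \mbox{,}
$$
where $i_t,j_t,k_t$ are inclusions, and $\rho_t$ is induced by $R_t$. Then
$i_tj_t=k_{t-1}$ and $j_tR_t=\rho_tk_t$. We put $R'_t=i_t\rho_t$.

Each of these spaces has the form $\Q w\oplus Z$, where $w$ is a row with
positive coordinates from the line $L_t$ of the ambient space. Each of our
maps, and also $S_t$, sends $w$ to a positive multiple of the corresponding
row. We choose a basis of the form $M'(w+\varepsilon z_0),\ldots,
M'(w+\varepsilon z_r)$, where $r=\dim Z$, and the $z_l$ span $Z$ and have
zero sum. In this basis $w$ has positive coordinates, and the projection
onto $\Q w$ is strictly positive. We do this successively for
$V'_n,W_n,V'_{n-1},\ldots,V'_0$. At each step the targets of the maps
$i_t,\rho_t,j_t,k_t$ from the given space already have bases. So we can take
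$\varepsilon$ small and $M'$ divisible, and make the matrices of these maps
non-negative and integer.

With each of the maps $i_t,j_t,k_t,\rho_t,R_t,R'_t,j_tR_t$ we associate a
map $T$ in the opposite direction. For an inclusion it is induced by the
matrix $A$ of the ambient space. For the other four maps it is induced by
$S_t$. The matrix $T^{(0)}$ is strictly positive. Hence $MT^{(a)}$ is a
strictly positive integer matrix for small $a$ and divisible $M$. For a map
$f$ from our list we write $\phi(f)=\phi(f,MT^{(a)})$. The first
formula~(\ref{tri}) gives $\phi(g)\phi(f)\equiv\phi(fg)$ for the four pairs
$$
(f,g)=(i_t,j_t) \mbox{,} \quad (j_t,R_t) \mbox{,} \quad
(\rho_t,k_t) \mbox{,} \quad (i_t,\rho_t) \mbox{.}
$$
Therefore
$$
\phi(R_t)\phi(k_{t-1})\equiv\phi(R_t)\phi(j_t)\phi(i_t)\equiv
\phi(k_t)\phi(\rho_t)\phi(i_t)\equiv\phi(k_t)\phi(R'_t) \mbox{.}
$$
Let $\gamma'$ be the restriction of $\gamma$ to the spaces $V'_t$. It
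satisfies the conditions of the lemma with $\nu-1$ in place of $\nu$. The
maps $k_0$, $k_n$ are natural numbers, and
$k_0\lambda(\gamma)=\lambda(\gamma')k_n$. By induction
$$
\phi(\gamma_{a,M})\,s_{k_0}\equiv s_{k_n}\,\phi(\gamma'_{a,M})\equiv
s_{k_n}s_{\lambda(\gamma')}\equiv s_{\lambda(\gamma)}\,s_{k_0} \mbox{.}
$$
\eop

\subsection{Resets.}\label{reset}

Let $\gamma$ be an integral loop of length $n\ge1$ such that
$\lambda=\lambda(\gamma)$ divides $d$. We fix bijections of graphs
$A_{t-1}\simeq R_tS_t$ and $A_t\simeq S_tR_t$. We define a row and a column
$$
w_t=R_1\cdots R_t \mbox{,} \qquad
v_t=R_{t+1}\cdots R_n\cdot(d/\lambda) \mbox{.}
$$
They are eigenvectors of $A_t$ with the eigenvalue $d$, and $w_tv_t=d$. We
put $A_t^1=A_t$, $S_t^1=S_t$, and
$$
A_t^0=v_tw_t=d\,\Pi_t \mbox{,} \qquad
S_t^0=v_tw_{t-1}=\Pi_tS_t=S_t\Pi_{t-1} \mbox{.}
$$
The equalities $R_tS_t^0=A_{t-1}^0$ and $S_t^0R_t=A_t^0$ hold literally for
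the sets of paths. We call a step in the graph $A_t^0$ a {\em reset}. It
consists of two independent halves $v_t$ and $w_t$.

For $z\in\{0,1\}^{\Z}$ we consider the infinite paths whose site $m$ is an
edge of $A_t^{z_m}$. Regrouping is a bijection between such paths for $t-1$
and for $t$. We identify each of the graphs $A_0^0,A_0^1,A_n^0,A_n^1$ with
$[d]$. Then the composition of the $n$ regroupings is a permutation
$\alpha_z$ of $[d]^{\Z}$. The letter $m$ of $\alpha_z^{\pm1}(x)$ depends
only on the restrictions of $x$ and $z$ to $[m-n,m+n]$.

We say that a permutation of $[d]^{\Z}$ {\em splits} at $m$ if it is the
direct product of permutations of $[d]^{(-\infty,m]}$ and
$[d]^{(m,\infty)}$. The permutation $\beta=\alpha_{z'}^{-1}\alpha_z$ has
range $2n$ and the following properties.
\begin{itemize}
\item[(a)] If $z=z'$ on $[m-2n,m+2n]$, then $\beta$ does not change the
letter $m$. Hence $\beta$ splits at $m$ if $z=z'$ on $[m-4n,m+4n]$.
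\item[(b)] If $z_m=z'_m=0$, then $\beta$ splits at $m$. Indeed, each
regrouping acts separately on the parts of a path to the left and to the
right of the middle of a reset, and $w_0$ consists of one empty path.
\end{itemize}

Let $Y=[N]^{\Z}$, and let $U\subset Y$ be a clopen set. For $y\in Y$ we
put $z_m(y)=1$ if and only if $\sigma^my\in U$. We define an automaton of
$\A_{dN}$ by
$$
\alpha_U(x,y)=(\alpha_{z(y)}x,\,y) \mbox{.}
$$
Then $\alpha_Y\equiv\phi(\gamma)\otimes\id_N$ and
$\alpha_{\emptyset}\equiv s_{\lambda}\otimes\id_N$. We put $\ell=8n+2$, and
call an orbit of $\sigma$ {\em short} if it has at most $\ell$ points.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $U$ and $U'$ contain the same short orbits, then
$\alpha_U\equiv\alpha_{U'}$.
\item Let $\beta_U=\alpha_{\emptyset}^{-1}\alpha_U$. If
$\sigma^jU\cap U'=\emptyset$ for $|j|\le\ell$, then
$\beta_{U\cup U'}=\beta_U\beta_{U'}$.
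\end{enumerate}
\end{lemma}
\proof
We write $\alpha_{U'}^{-1}\alpha_U(x,y)=(\beta_yx,y)$. Suppose that the
points where $\beta_y$ splits have gaps bounded uniformly in $y$. Then
$\beta_y$ is a product of permutations of the blocks between consecutive
points of splitting. These points and these permutations depend locally on
$y$. Let $v$ apply the permutation of the block which begins at the site
$0$, and do nothing if there is no such block. Then $v$ is a unitary from
$\A_{dN}$. Its translates commute, since they fix $y$ and act on different
blocks. So $\alpha_{U'}^{-1}\alpha_U$ is a layer. We use this in two cases.

First, let $U'=\bigcap_{|j|\le\ell}\sigma^jU$, and let $z,z'$ be the
sequences defined by $U,U'$ and $y$. For any $m$, either $z$ has a zero
within the distance $\ell+4n$ from $m$, which is also a zero of $z'$, or
$z=z'=1$ on $[m-4n,m+4n]$. By (b) and (a) the gaps are bounded. The set $U'$
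meets only those short orbits which are contained in $U$, and it contains
them.

Second, let $U$ and $U'$ differ by a set $F$ such that
$F\cap\sigma^jF=\emptyset$ for $1\le j\le\ell$. Then the sites where $z$ and
$z'$ differ are more than $\ell$ apart, and by (a) the gaps are bounded.

By the first case we can suppose in item 1 that the symmetric difference of
$U$ and $U'$ meets no short orbit. By compactness it is a finite disjoint
union of clopen sets $F$ as in the second case. We change them one at a
time.

In item 2 we compare the letters $m$ of the two sides. During the times
$[m-4n,m+4n]$ the point $y$ visits at most one of the sets. If it does not
visit $U'$, then by (a) both letters are equal to the letter given by
$\beta_U$. If it does not visit $U$, then both are given by $\beta_{U'}$.
\eop

\begin{lemma}\label{trans}
If $N\ge2p$, then any two orbits of length $p$ in $Y$ are mapped to each
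other by a conjugacy $Y\to Y$.
\end{lemma}
\proof
Let $y$ have the least period $p$, and let a letter $b$ not occur in $y$.
For a fixed $j$ we interchange the letters $y_j$ and $b$ at every site $m$
such that the word on $[m,m+p)$ equals $y_j\ldots y_{j+p-1}$ after the
identification of $b$ with $y_j$. This is an involution of $Y$. It changes
$y$ exactly at the sites congruent to $j$ modulo $p$. After $p$ such steps,
with new letters, the period consists of distinct letters. Two such orbits
differ by a permutation of $[N]$.
\eop

\subsection{Completeness of the index.}

\begin{prop}\label{loop}
For a loop $\gamma$ as in section~\ref{reset} we have
$\phi(\gamma)\approx s_{\lambda}$.
\end{prop}
\proof
Let $p\le\ell$ and $N=pK$. We write the letters of $Y$ as
$y_m=(r_m,k_m)\in\Z/p\times[K]$, and consider
$$
U(p)=\{y\;:\;r_0=r_{-1}+1,\ k_0=1\} \mbox{.}
$$
This set contains exactly one orbit, and this orbit has length $p$. We show
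that $\alpha_{U(p)}\approx\alpha_{\emptyset}$ for large $K$.

We attach $r_m$ to the vertex at time $m$. Then the $t$-th regrouping in the
definition of $\alpha_{U(p)}$ is the regrouping for the matrices
$$
1\otimes R_t \mbox{,} \qquad
K\,J\otimes S_t^0+C\otimes(S_t-S_t^0) \mbox{,}
$$
where $J$ is the $p\times p$ matrix of ones, and $C$ is the matrix of the
cyclic permutation. The first and the last square matrices are $KdJ$. Let
$e$ be the column of $p$ ones. We add the pair $(e^{T},Kde)$ at the
beginning and the pair $(e,Kde^{T})$ at the end. We get an integral loop
$\delta(K)$ with
$$
\lambda(\delta(K))=p\lambda \mbox{,} \qquad
\phi(\delta(K))\equiv\alpha_{U(p)}\,s_p \mbox{.}
$$
Indeed, the first added regrouping shifts the letters $r_m$ and attaches
them to the vertices, and the last one returns them to the sites.

The loop $\delta(1)$ has the strictly positive projections
$p^{-1}J\otimes\Pi_t$. The map $J\otimes S_t^0$ is the component on the
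lines, and $C\otimes(S_t-S_t^0)$ is the component on the nilpotent parts.
Hence $\delta(K)=\delta(1)_{1/K,K}$. By lemma~\ref{small}
and~(\ref{tri}), for large $K$ we have
$\alpha_{U(p)}s_p\approx s_{p\lambda}$, i.e.,
$\alpha_{U(p)}\approx\alpha_{\emptyset}$.

Now we take $N\ge2\ell$ divisible by $\ell!$ and so large that this holds
for all $p\le\ell$. For each short orbit $o$ we choose a clopen
neighbourhood $U_o$ so small that $\sigma^jU_o\cap U_{o'}=\emptyset$ for
$o\ne o'$ and $|j|\le\ell$. By lemma~\ref{local},
$$
\beta_Y\equiv\prod_o\beta_{U_o} \mbox{.}
$$
Let $o$ have length $p$. By lemma~\ref{trans} a conjugacy $\theta$ of $Y$
maps $o$ to the orbit contained in $U(p)$. The automaton
$\id\otimes\theta$ conjugates $\beta_{U_o}$ to $\beta_{\theta U_o}$, and
$\beta_{\theta U_o}\equiv\beta_{U(p)}\approx\id$ by lemma~\ref{local}.
Hence $\beta_Y\approx\id$.
\eop

\begin{Th}\label{t1}
An automaton $\alpha$ has index $1$ if and only if $\alpha\otimes\id_N$ is a
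circuit for some $N$.
\end{Th}
\proof
By proposition~\ref{struct} we have $\alpha\equiv\tau^k\phi(\gamma)$. An
ancilla multiplies all $S_t$ by a number and does not change
$\lambda=\lambda(\gamma)$. So we can apply proposition~\ref{loop} after
adding an ancilla of dimension $\lambda$. Since $\tau=s_d^{-1}$ in $\A_d$,
we get
$$
\alpha\otimes\id_N\equiv s_{d^k}^{-1}\,s_{\lambda}
$$
for sufficiently divisible $N$. Hence $\ind\alpha=\lambda/d^k$, and if this
number is $1$, then $\alpha\otimes\id_N$ is a circuit. The converse is a
property of the index.
\eop

\begin{cons}
Automata $\alpha$, $\beta$ of $\A_d$ have the same index if and only if for
some $N$ the automata $\alpha\otimes\id_N$ and $\beta\otimes\id_N$ are joined
by a continuous path of automata of bounded range.
\end{cons}
\proof
We write the unitary of a layer as $v=e^{ih}$, where $h$ is a self-adjoint
function of $v$. The unitaries $e^{ith}$, $0\le t\le1$, define layers of
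bounded range. Now we apply theorem~\ref{t1} to $\alpha^{-1}\beta$. The
converse is a property of the index.
\eop

\begin{nt}{\em
We do not remove the ancilla from theorem~\ref{t1}. Proposition~\ref{struct}
needs no ancilla, and shows that every automaton is the product of a circuit
and of a classical reversible cellular automaton.
}\end{nt}

\section{Extension of the group.}

Let $G$ be a finite group. By an {\em action} we mean a homomorphism
$g\mapsto\alpha_g$ from $G$ to the automata of a spin chain. A projective
unitary representation of $G$ on one site gives an action, which we denote
by the same letter. For an ordinary unitary representation we call this
action {\em linear}.

The cut $\bigvee_g\alpha_g(\B)$ is invariant. We take any invariant cut and
its presentation $\A_X$. Then $G$ acts on the set of vertices $I$. By
lemma~\ref{rigid} the pairs $(g,u)$ with $\alpha_g=[u]$ form an extension
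\begin{equation}\label{ext}
1\longrightarrow\T\times\T^I/\T\longrightarrow\widehat G
\longrightarrow G\longrightarrow1 \mbox{.}
\end{equation}

\begin{defin}
The class $\mu(\alpha)\in H^2(G,\T)$ is the first component of the class
of~(\ref{ext}). The class $\omega(\alpha)\in H^3(G,\T)$ is the image of the
second component under the boundary map $H^2(G,\T^I/\T)\to H^3(G,\T)$.
\end{defin}

Explicitly, we choose $u_g$ with $\alpha_g=[u_g]$, and write
$$
u_gu_h=\mu_{g,h}\cdot\partial f_{g,h}\cdot u_{gh} \mbox{,} \qquad
f_{g,h}\in\T^I \mbox{.}
$$
Then $\mu(\alpha)$ is the class of $\mu_{g,h}$. The function
$(\delta f)_{g,h,k}=g(f_{h,k})\,f_{gh,k}^{-1}\,f_{g,hk}\,f_{g,h}^{-1}$ is
constant on $I$ and represents $\omega(\alpha)$.

\begin{prop}\label{classes}
\begin{enumerate}
\item The classes $\mu(\alpha)$, $\omega(\alpha)$ do not depend on the
invariant cut. Isomorphic actions have the same classes.
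\item The classes are additive under tensor products, and change sign under
complex conjugation. They vanish for linear actions.
\item Every element of $H^2(G,\T)\oplus H^3(G,\T)$ comes from an action.
\end{enumerate}
\end{prop}
\proof
By lemma~\ref{rigid} the extension does not depend on the presentation of a
given cut. It is not changed by a translation of the cut. If two cuts are
invariant, then so are all cuts~(\ref{path}). Hence by lemma~\ref{inter} it
is enough to compare $\B_X$ and $\B_{X,R}$, where $X=RS$. By item 3 of
lemma~\ref{rigid} we can take $u_g=r_g\otimes s_g$ in the presentation $RS$,
and $s_g\otimes r_g$ in the presentation $SR$. We write
$r_gr_h=\xi\,r_{gh}$ and $s_gs_h=\eta\,s_{gh}$, and omit the indices $g,h$.
Then
$$
\xi_{ij}\otimes\eta_{jk}=\mu\,f(i)^{-1}f(k)
$$
whenever $R_{ij}$ and $S_{jk}$ are non-zero. Therefore $\xi_{ij}$,
$\eta_{jk}$ are scalars, and $f'(j)=f(i)\xi_{ij}$ does not depend on $i$. We
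get
$$
\xi_{ij}=f(i)^{-1}f'(j) \mbox{,} \qquad
\eta_{jk}\otimes\xi_{kl}=\mu\,f'(j)^{-1}f'(l) \mbox{.}
$$
So the second presentation gives the pair $(\mu,f')$. The associativity of
the product of the maps $r_g$ gives $\delta f=\delta f'$. This proves item
1. Item 2 follows if we take the tensor product of presentations, the
complex conjugate presentation, and the standard cut respectively.

A projective representation with the class $\mu$ gives the pair $(\mu,0)$.
We regroup $\A_{|G|}$ by the row and the column of ones. We get the chain
with the set of vertices $G$ and all $X_{ab}=\Co$. For a normalized
$3$-cocycle $\kappa$ let $u_g:X_{a,b}\to X_{ga,gb}$ be the multiplication by
$\kappa(g,a,a^{-1}b)^{-1}$. The cocycle identity gives
$$
u_gu_h=\partial f_{g,h}\cdot u_{gh} \mbox{,} \qquad
f_{g,h}(a)=\kappa(g,h,(gh)^{-1}a)^{-1} \mbox{.}
$$
So we have an action $\alpha^{\kappa}$. We evaluate $(\delta f)_{g,h,k}$ at
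the vertex $ghk$, and get $\kappa(g,h,k)$. Hence $\alpha^{\kappa}$ gives the
pair $(0,[\kappa])$.
\eop

\begin{prop}\label{split}
Let $\mu(\alpha)=0$ and $\omega(\alpha)=0$, and let $\rho$ be the regular
representation. Then $\alpha\otimes\rho$ is isomorphic to the action on a
chain $\A_A$ which comes from an action of $G$ on the graph $A$. The matrix
$A$ has only one non-zero eigenvalue, and it is simple.
\end{prop}
\proof
For $\rho$ we take the presentation with the set of vertices $G$ from the
previous proof. Then $\alpha\otimes\rho$ has an invariant cut such that $G$
acts freely on its set of vertices $I$. The module $\T^I$ is coinduced, so
the boundary map is an isomorphism. Therefore the extension~(\ref{ext})
splits, and we can suppose that $u_gu_h=u_{gh}$. We choose an orthonormal
basis of $X_{ij}$ for one pair $(i,j)$ from each orbit, and transport it by
the maps $u_g$. The statement on eigenvalues is in
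proposition~\ref{struct}.
\eop

\section{Classification of actions.}

\subsection{Actions on graphs.}

We need the following theorem of Kim and Roush, see~\cite{BKR}.

\medskip
{\em Let $B$ be a primitive rational matrix which has only one non-zero
eigenvalue $D$, counted with multiplicity. Then there are non-negative
rational matrices $R_t,S_t$, $1\le t\le n$, such that $R_tS_t=B_{t-1}$,
$S_tR_t=B_t$, $B_0=B$ and $B_n=(D)$.}
\medskip

Let $Y=G^{\Z}$, where $G$ acts on all letters by left multiplication.

\begin{prop}\label{graph}
Let $G$ act on a primitive graph $A$ whose only non-zero eigenvalue $d$ is
simple. Then for some $N$ there is a $G$-equivariant conjugacy
$$
\Sigma_A\times[N]^{\Z}\times Y\longrightarrow[dN]^{\Z}\times Y \mbox{,}
$$
where $G$ acts trivially on $[N]$ and $[dN]$.
\end{prop}
\proof
Let $w$ be a positive integer row and $v$ a positive rational column which
are eigenvectors of $A$, with $wv=d$. They are $G$-invariant. We fix
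$\ell\ge1$ such that $A^{\ell}=d^{\ell-1}vw$. Let $P$ be the finite set of
points $y\in Y$ such that $\sigma^py\in Gy$ for some $1\le p\le\ell$.

{\em Choice of $N$.} In each orbit of $G\times\Z$ on $P$ we choose a point
$y^*$. Let $p>0$ be the least number such that $\sigma^py^*=gy^*$ for some
$g\in G$. We put
$$
B_{ij}=(A^p)_{i,gj} \mbox{.}
$$
Then $wB=d^pw$, $Bv=d^pv$, and $B^{\ell}$ is a positive multiple of $vw$. We
apply to $B$ the theorem of Kim and Roush. We multiply $R_t$ and divide
$S_t$ by a number, and make $R_t$ integer. We put
$$
w_t=wR_1\cdots R_t \mbox{,} \qquad v_t=d^{-pt}S_t\cdots S_1v \mbox{.}
$$
Then $w_t=w_{t-1}R_t$, $v_{t-1}=R_tv_t$ and $w_nv_n=d$. We add at the end a
pair of $1\times1$ matrices, so that $w_n$ becomes the same natural number
$b$ for all points $y^*$.

Now we multiply $A$ by $N=M^2$, the matrices $S_t$ by $M^{2p}$, and all
$v_t,w_t$ by $M$. All the equalities are preserved, with $M^2d$ and $Mb$ in
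place of $d$ and $b$. For sufficiently divisible $M$ all matrices become
integer. We keep the previous notation, and construct an equivariant
conjugacy $\Sigma_A\times Y\to[d]^{\Z}\times Y$.

{\em Insertion of resets.} The group $G$ acts on the graphs $v$ and $w$
through its action on vertices. For an invariant clopen set $U\subset Y$ let
$\Sigma(U)$ be the space of pairs $(x,y)$, where $x$ is an infinite path
whose site $m$ is an edge of $A$ if $\sigma^my\in U$, and an edge of $vw$ (a
reset) otherwise. Thus $\Sigma(Y)=\Sigma_A\times Y$. We claim that
$\Sigma(U)$ is equivariantly conjugate to $\Sigma(Y)$ if $P\subset U$.

The complement of $U$ is a finite disjoint union of invariant clopen sets
$F$ with $F\cap\sigma^jF=\emptyset$ for $1\le j\le\ell$. So it is enough to
compare two sets which differ by one such $F$. The intervals of sites
$[m,m+\ell]$ with $\sigma^my\in F$ are disjoint. Any product of $\ell+1$
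matrices equal to $A$ or $vw$ is $d^{\ell}vw$. Hence, for each arrangement
of resets in such an interval, there is a bijection $\psi$ between the old
and the new paths which preserves their two ends. On the interval
$[m,m+\ell]$ we apply $y_m\psi y_m^{-1}$. This is an equivariant conjugacy.

{\em Choice of $U$.} The points $h\sigma^jy^*$, where $h\in G$,
$0\le j<p$, and $y^*$ runs over the chosen points, are distinct and exhaust
$P$. We take clopen neighbourhoods $V^*$ of the points $y^*$ so small that
all sets $h\sigma^jV^*$ are disjoint, and $\sigma^pV^*$ meets none of them
except $gV^*$. Let $U$ be their union.

For a given $y$ the sites which are not resets form disjoint blocks
$[m,m+p)$, where $\sigma^my\in hV^*$. We call $h$ the frame of the block. If
another block follows immediately, then it has the same $y^*$ and the frame
$hg$.

{\em The conjugacy.} We break the path $x$ at the middles of all resets. The
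pieces are independent of each other. We consider a piece which contains
$k\ge1$ blocks. We apply $h^{-1}$ to each block with the frame $h$. To the
initial half $w$ we apply the same element as to the first block. To the
final half $v$ we apply $(hg)^{-1}$, where $h$ is the last frame. We obtain
an arbitrary path from $wB^kv$. The regroupings
$$
w_{t-1}B_{t-1}^k\,v_{t-1}\simeq w_{t-1}(R_tS_t)^kR_tv_t\simeq w_tB_t^k\,v_t
$$
map these paths bijectively onto $[b]\times[d^p]^k\times[d/b]$. Their range
does not depend on $k$, and they also apply to the infinite pieces. A piece
between two adjacent resets $m$, $m+1$ is a path from $wv$. We apply to it
$y_m^{-1}$, and then a fixed bijection of this set of $d$ paths with
$[b]\times[d/b]$.

In this way each block receives a word from $[d^p]=[d]^p$, and each reset
receives a letter from $[d/b]\times[b]=[d]$. For each $y$ we have a
bijection from the paths $x$ onto $[d]^{\Z}$. It is given by a rule of
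finite range which commutes with $\sigma$. Its value is not changed when $G$
acts on the pair $(x,y)$, since all frames are multiplied by the same
element. So we have an equivariant conjugacy
$\Sigma(U)\to[d]^{\Z}\times Y$.
\eop

\subsection{Completeness of the two classes.}

\begin{Th}\label{t2}
For two actions $\alpha$, $\beta$ of a finite group $G$ the following
conditions are equivalent.
\begin{enumerate}
\item $\mu(\alpha)=\mu(\beta)$ and $\omega(\alpha)=\omega(\beta)$.
\item There are linear actions $\rho$, $\rho'$ such that
$\alpha\otimes\rho$ and $\beta\otimes\rho'$ act on the same spin chain and
are conjugate by a circuit.
\end{enumerate}
Thus the equivalence classes of actions form the group
$H^2(G,\T)\oplus H^3(G,\T)$.
\end{Th}
\proof
By proposition~\ref{classes} the second condition implies the first one, and
all pairs of classes occur. By propositions~\ref{split} and~\ref{graph} an
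action with zero classes becomes isomorphic to a linear action after
tensoring with a linear action.

Suppose that the first condition holds. We apply the last statement to
$\bar\beta\otimes\beta$ and to $\alpha\otimes\bar\beta$. Then for a suitable
linear $\rho_0$ the action $\alpha\otimes\bar\beta\otimes\beta\otimes\rho_0$
is isomorphic both to some $\alpha\otimes\rho$ and to some
$\beta\otimes\rho'$. By proposition~\ref{struct} these two spin chains have
the same dimension of a site, so the isomorphism between them is an
automaton $\theta$. Let $\ind\theta=a/b$. We add the ancilla $\A_{ab}$ with
the trivial action, and replace $\theta$ by $\theta\otimes s_a^{-1}s_b$. Now
the index is $1$. By theorem~\ref{t1} we get a circuit after adding one more
ancilla with the trivial action.
\eop

\begin{nt}\label{EN}{\em
The action $\alpha^{\kappa}$ is the boundary symmetry of the model
from~\cite{CGLW}. Its anomaly in the sense of~\cite{EN}, \cite{KS} is
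$[\kappa]$, up to the convention on the sign. That anomaly is additive,
invariant under conjugation, and zero for projective on-site actions. So by
theorem~\ref{t2} it coincides with $\omega(\alpha)$ for every action, up to
the same sign. The class $\mu(\alpha)$ extends to all actions the class of
the projective representation on one site.
}\end{nt}

\begin{cons}
The classes $\mu(\alpha)$ and $\omega(\alpha)$ vanish if and only if for some
linear action $\rho$ there is a translation invariant Hamiltonian of finite
range which is invariant under $\alpha\otimes\rho$ and has a unique gapped
ground state. In this case it can be taken as a sum of commuting
projections.
\end{cons}
\proof
After tensoring with the regular representation, we can suppose that $\rho$
and $\rho'$ in theorem~\ref{t2} are multiples of it. Such a representation
has an invariant vector. The sum over all sites of the projections onto the
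orthogonal complement of this vector has a unique gapped ground state. If
the classes vanish, then we conjugate this Hamiltonian by the circuit from
theorem~\ref{t2}.

Conversely, suppose that a Hamiltonian exists. We extend it to the new
ancillas as above. By theorem~\ref{t2} it is enough to consider two cases:
a non-zero anomaly, and a projective on-site action with a non-zero class.
In the first case no invariant state is a gapped ground state of a
Hamiltonian of finite range, by remark~\ref{EN} and~\cite{KS}. In the second
case no invariant and translation invariant Hamiltonian of finite range has
a unique gapped ground state, by~\cite{OTT}.
\eop

\begin{thebibliography}{99}

\bibitem{BDDC}
A.~Bols, W.~De~Roeck, M.~De~Wilde, B.~de~O.~Carvalho,
{\em Classification of locality preserving symmetries on spin chains},
arXiv:2503.15088.

\bibitem{BKR}
M.~Boyle, K.H.~Kim, F.W.~Roush,
{\em Path methods for strong shift equivalence of positive matrices},
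Acta Appl. Math. {\bf 126} (2013), 65--115.

\bibitem{CGLW}
X.~Chen, Z.-C.~Gu, Z.-X.~Liu, X.-G.~Wen,
{\em Symmetry protected topological orders and the group cohomology of their
symmetry group}, Phys. Rev. B {\bf 87} (2013), 155114.

\bibitem{CPSV}
J.I.~Cirac, D.~P\'erez-Garc\'{\i}a, N.~Schuch, F.~Verstraete,
{\em Matrix product unitaries: structure, symmetries, and topological
invariants}, J. Stat. Mech. (2017), 083105.

\bibitem{EN}
D.V.~Else, C.~Nayak,
{\em Classifying symmetry-protected topological phases through the anomalous
action of the symmetry on the edge}, Phys. Rev. B {\bf 90} (2014), 235137.

\bibitem{GNVW}
D.~Gross, V.~Nesme, H.~Vogts, R.F.~Werner,
{\em Index theory of one dimensional quantum walks and cellular automata},
Comm. Math. Phys. {\bf 310} (2012), 419--454.

\bibitem{KS}
A.~Kapustin, N.~Sopenko,
{\em Anomalous symmetries of quantum spin chains and a generalization of the
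Lieb--Schultz--Mattis theorem}, arXiv:2401.02533.

\bibitem{Ka}
J.~Kari,
{\em Representation of reversible cellular automata with block permutations},
Math. Systems Theory {\bf 29} (1996), 47--61.

\bibitem{KR}
K.H.~Kim, F.W.~Roush,
{\em The Williams conjecture is false for irreducible subshifts},
Ann. of Math. {\bf 149} (1999), 545--558.

\bibitem{Kr}
W.~Krieger,
{\em On the subsystems of topological Markov chains},
Ergodic Theory Dynam. Systems {\bf 2} (1982), 195--202.

\bibitem{OTT}
Y.~Ogata, Y.~Tachikawa, H.~Tasaki,
{\em General Lieb--Schultz--Mattis type theorems for quantum spin chains},
Comm. Math. Phys. {\bf 385} (2021), 79--99.

\bibitem{SW}
B.~Schumacher, R.F.~Werner,
{\em Reversible quantum cellular automata}, arXiv:quant-ph/0405174.

\bibitem{SS}
S.~Seifnashri, W.~Shirley,
{\em Disentangling anomaly-free symmetries of quantum spin chains},
arXiv:2503.09717.

\bibitem{Wa1}
J.B.~Wagoner,
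{\em Triangle identities and symmetries of a subshift of finite type},
Pacific J. Math. {\bf 144} (1990), 181--205.

\bibitem{Wa2}
J.B.~Wagoner,
{\em Eventual finite order generation for the kernel of the dimension group
representation}, Trans. Amer. Math. Soc. {\bf 317} (1990), 331--350.

\bibitem{Wi}
R.F.~Williams,
{\em Classification of subshifts of finite type},
Ann. of Math. {\bf 98} (1973), 120--153; errata, {\bf 99} (1974), 380--381.

\end{thebibliography}

\end{document}
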